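# Trains of $N$ solitons in the massive Thirring model and the optical gap system: proof and correction of the complex Toda chain limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that the complex Toda chain governs every solution of the massive Thirring model that starts close enough to a train of $N$ well separated, nearly equal solitons. For the non-integrable optical gap system I find the corresponding chain for any strength of self-phase modulation. Every train with a small remainder obeys this chain, and every solution of the chain is followed by an exact solution of the field equations. Neither statement assumes that the solitons are stable. The coefficients correct those derived formally by Shchesnovich, in some cases even in sign. At one special speed the chain for gap solitons is exactly the integrable complex Toda chain.

## I. Introduction

The complex Toda chain (CTC) is the standard model for a row of nearly identical solitons interacting through their tails. It was obtained for the nonlinear Schrödinger (NLS) equation [3] by extending the method of Karpman and Solov'ev [2], and then for the modified NLS equation [4]. Non-integrable equations lead to generalised chains [5, 6]. These derivations are formal. Rigorous results of this kind, such as those for two NLS solitons [7] or for clusters of kinks [8], control the radiation by means of the energy.

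This paper concerns the optical gap system
$$
\begin{aligned}
i(u_t+u_x)+v+(|v|^2+\rho|u|^2)u&=0,\\
i(v_t-v_x)+u+(|u|^2+\rho|v|^2)v&=0,
\end{aligned}\tag{1}
$$
with $\rho\ge0$. A Kerr fiber grating has $\rho=1/2$, and $\rho=0$ gives the integrable massive Thirring model (MTM). The system is globally well posed in $H^1$ [9] and has explicit solitons [10]. Its energy is unbounded in both directions and does not control the radiation. For $\rho>0$ the solitons can have oscillatory instabilities [11].

The closest earlier work is by Shchesnovich [1]. Neglecting radiation, he derived the CTC for the MTM and a generalised CTC for (1), stated to hold for all $\rho$. For the MTM, the stability of one soliton [12, 13] and the long-time behaviour near a fixed multi-soliton [14] have since been proved. To my knowledge, neither chain of Ref. [1] has been justified.

Here I prove the first chain, and I correct and prove the second. Section II contains the statements. The equations for the soliton parameters are obtained in section III. The radiation is controlled in section IV for the MTM and in section V for the gap system. Section VI discusses what remains open.

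## II. Main results

A soliton has an amplitude parameter $0<a<\pi$ (denoted $2\vartheta$ in Ref. [1]) and a rapidity $y$. Put
$$
c=\tanh y,\quad \Omega=\cos a\operatorname{sech}y,\quad \kappa=\sin a\cosh y,\quad k=\cos a\sinh y,\quad s=\sin a\operatorname{sech}y,
$$
$$
\alpha=(1+\rho\cosh2y)^{-1/2},\quad \chi=\alpha^2\rho\cosh 2y,\quad\beta=\alpha^2\rho\sinh2y,\quad m=1-a\cot a .
$$
The soliton [10] is $(u,v)=e^{-i\Omega t}\Phi_{a,y}(x-ct)$, where
$$
\Phi_{a,y}=\alpha\, e^{ikx+2i\beta\arctan(\tan\frac a2\tanh\kappa x)}\big(e^{y/2}W,\,-e^{-y/2}\bar W\big),\qquad W=\frac{\sin a}{\cosh(\kappa x-ia/2)} .\tag{2}
$$

Fix $\rho$, $N$ and a reference pair $(a,y)$. Quantities without a soliton index, including $\Phi$, refer to this pair. I work in its frame, writing solutions of (1) as $e^{-i\Omega t}\psi(x-ct,t)$. A train with parameters $z=(\xi_j,\theta_j,a_j,y_j)_{j=1}^N$ is
$$
U(z)=\sum_{j=1}^NS_j,\qquad S_j=e^{i\theta_j}\Phi_{a_j,y_j}(x-\xi_j).
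$$
Let $\varepsilon^2$ be the overlap of neighbouring solitons. The spacing and the slow time are
$$
\ell=\frac2\kappa\ln\frac1\varepsilon,\qquad \tau=\varepsilon st .
$$
Each soliton is described by two complex variables,
$$
\begin{aligned}
q_j&=-\kappa(\xi_j-j\ell)-i(\theta_j-k\xi_j)+j[2\ln(2\sin a)+i(\mu-\pi)],\\
p_j&=-\varepsilon^{-1}[y_j-y+i(a_j-a)] .
\end{aligned}\tag{3}
$$
The chain is
$$
(1-i\mu)\frac{d^2q_j}{d\tau^2}+2\gamma\operatorname{Re}\frac{d^2q_j}{d\tau^2}=f_j(q):=e^{q_{j+1}-q_j}-e^{q_j-q_{j-1}},\tag{4}
$$
$$
\mu=2\beta a,\qquad \gamma=2m(\chi-2\beta^2),\tag{5}
$$
where terms containing $q_0$ or $q_{N+1}$ are omitted. For $\rho=0$ it is the CTC.

I assume throughout that the determinant of the left side of (4) does not vanish:
$$
\Delta:=1+2\gamma+\mu^2\ne0 .
$$
This is a mild restriction. Since $\beta^2\le\chi$, one has $\Delta\ge1+4\beta^2(a^2-m)$. The Taylor series of $m/a^2$ has positive coefficients, so this ratio increases, and it is below $1$ at $a=5\pi/6$. Hence $\Delta\ge1$ for $a\le5\pi/6$. In general $\Delta$ can vanish only if $\chi<2\beta^2$, and then $\Delta/a^2$ is strictly decreasing. So at most one amplitude is excluded for each $\rho$ and $y$.

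Let $\langle f,g\rangle=\operatorname{Re}\int f^\dagger g\,dx$ and $\omega(f,g)=\langle if,g\rangle$. The symbol $\|\cdot\|$ denotes the $H^1$ norm. A field near a train is assigned parameters $z$ and a remainder $h$ by the usual symplectic decomposition [15]:
$$
\psi=U(z)+h,\qquad\omega(\partial_zU,h)=0 .\tag{6}
$$

Fix any solution $q^\circ$ of (4) on a finite interval $[0,T]$. Let $p^\circ=dq^\circ/d\tau$, and let $z^\circ(t)$ be the parameters corresponding to $(q^\circ,p^\circ)$ by (3). Put $t_\varepsilon=T/(\varepsilon s)$. The deviation of a solution from the chain is
$$
\operatorname{dev}(t)=|q-q^\circ|+|p-p^\circ| .
$$
Constants depend only on $\rho,N,a,y,T,q^\circ$, and $\varepsilon$ is always sufficiently small.

**Theorem 1 (the CTC for Thirring solitons).** *Let $\rho=0$. There are $C,d_0>0$ such that, for $0\le d\le d_0$, every solution with $\|\psi(0)-U(z^\circ(0))\|\le d\varepsilon$ has the form (6) on $[0,t_\varepsilon]$, with*
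$$
\|h\|\le C(d\varepsilon+\varepsilon^{3/2}),\qquad \operatorname{dev}\le C(d+\varepsilon\ell).
$$

The case $d=0$ is the superposition ansatz of Ref. [1].

**Theorem 2 (the chain for gap solitons).** *Let $\rho\ge0$. There are $C,d_0>0$ with the following properties.*

1. *Let $0\le d\le d_0$. If a solution has $\|\psi(0)-U(z^\circ(0))\|\le d\varepsilon$ and keeps the form (6) with $\|h\|\le d\varepsilon$ on $[0,t_1]\subset[0,t_\varepsilon]$, then $\operatorname{dev}\le C(d+\varepsilon\ell)$ there.*
2. *There is an exact solution $\psi_\varepsilon$ of the form (6) on all of $[0,t_\varepsilon]$, with*
$$\|h\|\le C\varepsilon^2,\qquad \operatorname{dev}\le C\varepsilon\ell .\tag{7}$$
3. *Suppose the linearisation at $\Phi$ has no eigenvalue with positive real part. For each $b>0$ and $\varepsilon<\varepsilon_0(b)$, the bounds (7) hold for every solution with $\|\psi(0)-\psi_\varepsilon(0)\|\le e^{-b/\varepsilon}$.*

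**Proposition 3 (integrability).** *The chain (4) conserves $\sum p_j$ and the energy*
$$
\sum_j\Big[\tfrac12\operatorname{Re}\big((1-i\mu)p_j^2\big)+\gamma(\operatorname{Re}p_j)^2\Big]+\operatorname{Re}\sum_{j<N}e^{q_{j+1}-q_j},\qquad p_j=\frac{dq_j}{d\tau}.
$$
*It reduces to the CTC when $\gamma=0$, which happens exactly when $\rho=0$ or*
$$
\cosh2y=\frac{1+\sqrt{1+8\rho^2}}{2\rho}.\tag{8}
$$
*If $\gamma\neq0$ and $N\ge3$, the chain does not have the Painlevé property.*

Condition (8) does not involve the amplitude. For $\rho=1/2$ it gives $c^2=2\sqrt3-3$, that is, $|c|\approx0.68$.

The comparison with Ref. [1] is simplest for a train at rest, where the variables agree up to scaling and constant shifts. Then $\mu=0$, and $2\gamma=4\rho m/(1+\rho)$ equals $-\nu$ in the notation of that paper. The equations for the positions are
$$
\operatorname{Re}q_j''=(1+\nu)\operatorname{Re}f_j\ \ \text{ in Ref. [1]},\qquad \operatorname{Re}q_j''=\frac{\operatorname{Re}f_j}{1-\nu}\ \ \text{ here}.
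$$
They agree only to first order in $\nu$. For $\rho=1/2$ and $a=\pi/2$ the two factors are $-1/3$ and $3/7$. There the earlier chain predicts that in-phase solitons repel, while Theorem 2 gives exact solutions in which they attract.

## III. Evolution of the soliton parameters

### One soliton

From now on $u,v$ denote the components of $\psi$. The equation is
$$
\psi_t=X(\psi):=i\mathcal A\psi+in(\psi),\qquad \mathcal A\psi=iD\psi_x+\Omega\psi+(v,u),
$$
where $D=\operatorname{diag}(1-c,-1-c)$ and $n$ is the cubic term of (1). Since $\mathcal A+n'(\psi)$ is symmetric,
$$
\omega(X'(\psi)f,g)=-\omega(f,X'(\psi)g).\tag{9}
$$
As coordinates of the $j$-th soliton I use $r_j=(\xi_j,\theta_j)$ and $w_j=(c_j-c,\Omega-\Omega_j)$. The map $(a_j,y_j)\mapsto w_j$ is an analytic diffeomorphism onto its image, and
$$
X(S_j)=w_j\cdot\partial_{r_j}S_j .\tag{10}
$$

The function $W$ satisfies
$$
\operatorname{Im}\bar WW_x=\tfrac12\cosh y\,|W|^4,\qquad \operatorname{Re}W^2=\cos a\,|W|^2+\tfrac12|W|^4,
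$$
$$
\cosh y\int\big(|W|^2,|W|^4,|W|^6\big)dx=\big(2a,\ 4m\sin a,\ 4\sin a\,(a\sin a-3m\cos a)\big).\tag{11}
$$
The integrals follow by differentiating $\int dx/(\cosh 2x+\cos a)=a/\sin a$ in $a$. The charge $Q=\int|\psi|^2$ and the momentum $P=\operatorname{Im}\int\psi^\dagger\psi_x$ of a soliton are therefore
$$
Q=4\alpha^2a,\qquad P=4\alpha^2\sin a\,(\sinh y+2\beta m\cosh y).
$$
For $\rho=1/2$ these are the known values [16]. Using $\partial_y\alpha^2=-2\beta\alpha^2$ and $\partial_y\beta=2\chi-2\beta^2$, one finds
$$
dQ=4\alpha^2(da-\mu\,dy),\qquad dP-k\,dQ=4\alpha^2\kappa\,[\mu\,da+(1+2\gamma)\,dy].\tag{12}
$$
Also, for any soliton $S$ and any $f$,
$$
2\omega(\partial_\xi S,f)=P'(S)f,\qquad 2\omega(\partial_\theta S,f)=-Q'(S)f.\tag{13}
$$
As $x\to\pm\infty$, $\Phi=e^{(\mp\kappa+ik)x}[A_\pm+O(e^{-2\kappa|x|})]$, where
$$
A_\pm=2\alpha\sin a\;e^{\pm i\mu/2}\big(e^{(y\pm ia)/2},-e^{-(y\pm ia)/2}\big),\qquad A_+^\dagger DA_-=-8i\alpha^2s\sin^2\!a\;e^{-i\mu}.\tag{14}
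$$

Let $L=X'(\Phi)$, and let $\mathcal T$ be the four-dimensional tangent space of the soliton family at $\Phi$.

**Lemma 4.** *The operator $L:H^1\to L^2$ is Fredholm of index zero, with kernel spanned by $\partial_\xi S,\partial_\theta S$. The space $\mathcal T$ is $L$-invariant, and $\omega$ is nondegenerate on it.*

*Proof.* The solutions of $\mathcal Af=0$ are complex combinations of $A_\pm e^{(\mp\kappa+ik)x}$. Hence $\mathcal A:H^1\to L^2$ is invertible, and $L$ is a compact perturbation of $i\mathcal A$. The solutions of $Lf=0$ decaying at $+\infty$ form a real two-dimensional space, so the two symmetry modes exhaust the kernel. Differentiating (10) gives $L\partial_wS=\partial_rS$. By (13), the $rr$ block of the matrix of $\omega$ vanishes. By (12), the determinant of the $rw$ block is a nonzero multiple of $\Delta$. ∎

### The train

Let $\mathcal K$ be the set of real $z$ with $|\xi_j-j\ell|\le R$ and $|w_j|\le R\varepsilon$. Choose $R$ so that $\mathcal K$ contains every $z$ whose $(q,p)$ is within distance $2$ of the curve $(q^\circ,p^\circ)$.

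On $\mathcal K$, the function $S_j$ and its $x$- and $r$-derivatives are $O(e_j)$, where $e_j(x)=e^{-(\kappa-C\varepsilon)|x-j\ell|}$. Each $w$-derivative costs a factor $1+|x-j\ell|$. For $j\ne l$,
$$
e_je_l\le C\varepsilon^{2|j-l|},\qquad \int e_je_l\,dx\le C\varepsilon^2\ell .\tag{15}
$$
Let $F_0$ be the vector field $\dot r_j=w_j$, $\dot w_j=0$. By (10) and (15),
$$
X(U)=\partial_zU\,F_0+i\mathcal N,\qquad \mathcal N=n(U)-\sum_jn(S_j),\qquad\|\mathcal N\|\le C\varepsilon^2 .\tag{16}
$$

The matrix $\omega(\partial_zU,\partial_zU)$ is block diagonal up to $O(\varepsilon^2\ell^3)$, so it is uniformly invertible by Lemma 4. If $\psi$ is close to $U(\tilde z)$ with $\tilde z\in\mathcal K$, the implicit function theorem gives a locally unique decomposition (6), with $|z-\tilde z|+\|h\|\le C\|\psi-U(\tilde z)\|$. Along a solution, $z$ is $C^1$ in time.

**Lemma 5.** *Let $\psi_t=X(\psi)-E$ with $\|E\|_{L^2}\le\varepsilon^3$. Suppose (6) holds with $z\in\mathcal K$ and $\|h\|\le\varepsilon$. Then*
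$$
\frac{dq_j}{d\tau}=p_j+O(\varepsilon),\qquad (1-i\mu)\frac{dp_j}{d\tau}+2\gamma\operatorname{Re}\frac{dp_j}{d\tau}=f_j(q)+O\big(\varepsilon\ell+\varepsilon^{-2}\|h\|^2\big).\tag{17}
$$

*Proof.* Write $\dot z=F_0+g$. Then
$$
h_t=i\mathcal N-\partial_zU\,g+X'(U)h-E+O(\|h\|^2).
$$
Let $Y$ be one of the four parameter derivatives of $S_j$, and differentiate $\omega(Y,h)=0$ in time. By (9), the terms linear in $h$ that do not contain $g$ add up to $\omega(\partial_zY\,F_0-X'(U)Y,h)$.

Replacing $X'(U)$ by $X'(S_j)$ costs $O(\varepsilon^2\ell\|h\|)$. By the derivative of (10), $X'(S_j)Y-\partial_zY\,F_0$ is zero or a component of $\partial_{r_j}S_j$, so it is $\omega$-orthogonal to $h$. Thus
$$
\omega(Y,\partial_zU\,g)=\langle Y,\mathcal N\rangle+O(\varepsilon|g|+\varepsilon^3\ell+\|h\|^2).
$$
In particular $g=O(\varepsilon^2)$. The first equation of (17) follows from this, since $\kappa\,dc=s\,dy$ and $d\Omega+k\,dc=-s\,da$.

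Let $P_j,Q_j$ be the momentum and charge of $S_j$. By (13), up to $O(\varepsilon^3\ell+\|h\|^2)$,
$$
\dot P_j=2\langle\partial_{\xi_j}S_j,\mathcal N\rangle,\qquad\dot Q_j=-2\langle\partial_{\theta_j}S_j,\mathcal N\rangle .
$$

Let $Y$ be either of these two derivatives, and let $\mathcal C$ be the cell $|x-j\ell|\le\ell/2$. Outside $\mathcal C$ the $L^2$ norm of $Y$ is $O(\varepsilon)$, so that region contributes $O(\varepsilon^3)$. Inside, (15) gives
$$
\langle Y,\mathcal N\rangle_{\mathcal C}=\sum_{l=j\pm1}\langle n'(S_j)Y,S_l\rangle_{\mathcal C}+O(\varepsilon^4\ell).
$$
At the cost $O(\varepsilon^3\ell)$, set all $w=0$ and replace $S_l$ by its tail $T_l$ from (14). Then $n'(S_j)Y=-\mathcal AY$ and $\mathcal AT_l=0$. Integration by parts gives
$$
\langle n'(S_j)Y,T_l\rangle_{\mathcal C}=-\operatorname{Im}\big[Y^\dagger DT_l\big]_{\partial\mathcal C}.
$$
Up to $O(\varepsilon^4)$, only the end of $\mathcal C$ facing $S_l$ contributes, and there $S_j$ may be replaced by its tail $T_j$. By (14) and (3), the facing tails of the solitons $j$ and $j+1$ satisfy
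$$
T_j^\dagger DT_{j+1}=-iG_j,\qquad \bar G_j=-2\alpha^2s\,\varepsilon^2e^{q_{j+1}-q_j}.
$$
Put $G_0=G_N=0$. One has $\partial_\theta T_j=iT_j$, and $\partial_\xi T_j=(\pm\kappa-ik)T_j$ at the right and left ends respectively. Hence, up to $O(\varepsilon^3\ell+\|h\|^2)$,
$$
\dot Q_j=-2\operatorname{Im}(G_j-G_{j-1}),\qquad \dot P_j=2\operatorname{Re}\big[(\kappa+ik)(G_j-G_{j-1})\big].
$$
It follows that $\kappa^{-1}(\dot P_j-k\dot Q_j)+i\dot Q_j=-4\alpha^2s\varepsilon^2f_j$, with the same error. By (12), the left side equals
$$
4\alpha^2\big[(1-i\mu)(\dot y_j+i\dot a_j)+2\gamma\dot y_j\big]+O(\varepsilon^3).
$$
Since $\dot y_j+i\dot a_j=-\varepsilon^2s\,dp_j/d\tau$, this is the second equation of (17). ∎

Because $\Delta\ne0$, Gronwall's inequality applied to (17) gives
$$
\operatorname{dev}(t)\le C\Big(\operatorname{dev}(0)+\varepsilon\ell+\varepsilon^{-2}\sup_{[0,t]}\|h\|^2\Big),\qquad t\le t_\varepsilon .\tag{18}
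$$
While the right side is at most $1$, $z$ cannot leave $\mathcal K$. This proves part 1 of Theorem 2.

### Proof of Proposition 3

Summing (4) over $j$ gives the first conservation law. Multiplying by $p_j$, summing and taking the real part gives the second. For $\rho>0$, the equation $\chi=2\beta^2$ reads $\rho\cosh^22y-\cosh2y-2\rho=0$, which is (8). When $\gamma=0$, the variables $q_j-j\ln(1-i\mu)$ solve the CTC.

The last assertion is an instance of the argument of Adler and van Moerbeke [17]. Treat $p_j$, $B_j=e^{q_{j+1}-q_j}$ and their conjugates $\tilde p_j,\tilde B_j$ as independent functions of complex $\tau$. They satisfy
$$
B_j'=(p_{j+1}-p_j)B_j,\qquad(1+\gamma-i\mu)p_j'+\gamma\tilde p_j'=B_j-B_{j-1}
$$
and the conjugate equations. The Painlevé property requires all solutions to be single-valued.

The number $1+\gamma+i\mu$ is nonzero, since $\mu=0$ implies $\gamma\ge0$. Put $\lambda=-\gamma/(1+\gamma+i\mu)\ne0$. One solution is
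$$
p_1=-p_2=\frac1\tau,\qquad B_1=-\frac{\Delta}{(1+\gamma+i\mu)\tau^2},\qquad\tilde p_j=\lambda p_j+j,
$$
with all other variables zero. Its variational equations have solutions with $\delta\tilde B_1=\tau^{-2\lambda}e^\tau$ and $\delta\tilde B_2=\tau^{\lambda}e^\tau$.

If $\lambda$ is not an integer, $\delta\tilde B_2$ is branched. Otherwise one of the two functions has a pole with nonzero residue. Each $\delta\tilde B_j$ is the derivative of a linear combination of the $\delta p_l$ and $\delta\tilde p_l$, so a logarithm appears. In both cases continuation around $\tau=0$ is not the identity on nearby solutions. ∎

## IV. The CTC for a train of Thirring solitons

Let $\rho=0$. Higher conserved quantities were used for stability by Maddocks and Sachs [18]. Pelinovsky and Shimabukuro [12] used them for one Thirring soliton with $a$ near $\pi/2$. I use a combination whose gradient vanishes to second order along the soliton family. This makes it work for all amplitudes and for trains.

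Let $\partial_\pm=\partial_t\pm\partial_x$ in the laboratory frame, and put
$$
u'=\partial_-u=-2u_x+i(v+|v|^2u),\qquad \bar uv=K+iJ,\qquad \bar uu'=K_1+iJ_1 .
$$
Equation (1) gives $\partial_+u'=-(1+K-iJ)u+i|v|^2u'$, and then
$$
\begin{aligned}
\partial_+|u'|^2&=-2(1+K)K_1+2JJ_1,\\
\partial_+(|u|^2J_1)&=-3JJ_1-KK_1+J|u|^4,\\
\partial_-\big(|u|^2(1+K)\big)&=2(1+K)K_1+KK_1+JJ_1-J|u|^4 .
\end{aligned}
$$
The right sides add up to zero. So
$$
I_2=\int\big[|u'|^2+|u|^2(1+K+J_1)\big]dx
$$
is conserved for smooth solutions, and for $H^1$ solutions by approximation. Let $I_{-2}$ be its image under the symmetry $(u,v,x)\to(v,u,-x)$. Let $I_0=Q$ and $I_{\pm1}=H\pm P$, where
$$
H=\int\big[\operatorname{Im}(\bar uu_x-\bar vv_x)-2K-|uv|^2\big]dx
$$
is the energy. All five quantities are invariant under translations and phase rotations, so they are conserved in the moving frame too.

On the soliton, $u'=-ie^{3y/2+ikx}[(2\cos a+|W|^2)W-\bar W]$ and $K=-\operatorname{Re}W^2$. The density of $I_2$ is then $(e^{3y}+e^y)|W|^2(1+K)$, and (11) yields
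$$
I_0=4a,\qquad I_{\pm1}=4e^{\pm y}\sin a,\qquad I_{\pm2}=2e^{\pm2y}\sin2a .\tag{19}
$$
With the reference values of $a$ and $y$, define
$$
\Lambda=e^{-2y}I_2+e^{2y}I_{-2}-4\cos a\,(e^{-y}I_1+e^yI_{-1})+(2+4\cos^2a)I_0 .
$$
Its quadratic part is $\Lambda_2(\psi)=4\cosh^2y\,\|\mathcal A\psi\|_{L^2}^2$. Indeed, both expressions are the integral of
$$
\begin{aligned}
&4e^{-2y}|u_x|^2+4e^{2y}|v_x|^2-8\cos a\operatorname{Im}(e^{-y}\bar uu_x-e^y\bar vv_x)\\
&\quad+8\sinh2y\operatorname{Im}\bar vu_x+4(\cos^2a+\cosh^2y)|\psi|^2+16K\cos a\cosh y .
\end{aligned}
$$
The other terms of $\Lambda$ have degree four or six and contain at most one derivative.

**Lemma 6.** *One has $\Lambda(S_j)=\Lambda(\Phi)+O(|w_j|^3)$, and $\nabla\Lambda(S_j)$ is a combination of $\nabla P(S_j)$ and $\nabla Q(S_j)$ with coefficients $O(|w_j|^2)$. The Hessian $\mathcal H=\Lambda''(\Phi)$ is coercive in $H^1$ on the $\omega$-complement of $\mathcal T$.*

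*Proof.* By (19),
$$
\Lambda(S_j)=16\operatorname{Im}\int_0^{y_j-y+ia_j}(\cosh\zeta-\cos a)^2d\zeta .\tag{20}
$$
The integrand has a double zero at $\zeta=ia$, which gives the first claim.

Conservation means $\langle\nabla\Lambda(\psi),X(\psi)\rangle=0$. Differentiate this at $\Phi$, where $X$ vanishes, and use (9). The result is $i\nabla\Lambda(\Phi)\in\ker L$. By Lemma 4 and (13), $\nabla\Lambda(\Phi)$ is a combination of $\nabla P$ and $\nabla Q$. The same argument applies to any soliton in its own frame. The coefficients are the derivatives of (20) with respect to $(P_j,Q_j)$, so they are $O(|w_j|^2)$.

Differentiating this statement at $w_j=0$ gives $\mathcal T\subset\ker\mathcal H$. The operator $\mathcal H$ is $8\cosh^2y\,\mathcal A^2$ plus a first-order operator with exponentially decaying coefficients. Its essential spectrum is therefore positive and separated from zero. The solutions of $\mathcal Hf=0$ decaying at $+\infty$ form a real four-dimensional space, as they do for $\mathcal A^2$. Hence $\ker\mathcal H=\mathcal T$ for every $(a,y)$.

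The operator depends continuously on $(a,y)$, and its kernel has constant dimension. So the number of negative eigenvalues is the same for all $(a,y)$.

Take $a=\pi/2$, $y=0$. The substitution $(u,v)\to\sqrt2(\bar u,-\bar v)$ turns $\Lambda$ into $8$ times the functional $\Lambda_0=R+Q$ of Ref. [12]. Lemmas 1 and 2 of that paper show that the Hessian of $\Lambda_0$ at this soliton is nonnegative. Their proofs reduce it to copies of $-\partial_x^2+1-3\operatorname{sech}^22x$, which has the positive zero mode $(\operatorname{sech}2x)^{1/2}$.

Thus $\mathcal H\ge0$ for all $(a,y)$, and zero is an isolated eigenvalue with eigenspace $\mathcal T$. Coercivity on the closed complement follows. ∎

*Proof of Theorem 1.* Let $z\in\mathcal K$ and expand $\Lambda(U)$ in the $S_j$. Consider a monomial of degree at least four in which no soliton supplies all, or all but one, of the factors. It contains two disjoint pairs of factors with distinct indices, so it contributes $O(\varepsilon^4\ell)$ by (15). Therefore
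$$
\Lambda(U)=\sum_j\Lambda(S_j)+\sum_{j\ne l}\Lambda'(S_j)S_l-\sum_{j<l}\Lambda_2'(S_j)S_l+O(\varepsilon^4\ell).
$$
By Lemma 6 the first sum is $N\Lambda(\Phi)+O(\varepsilon^3)$, and the second is $O(\varepsilon^4\ell)$. The terms of the third are multiples of $\langle\mathcal AS_j,\mathcal AS_l\rangle$. They are $O(\varepsilon^3)$, because (10) gives $|\mathcal AS_j|\le C(e_j^3+\varepsilon e_j)$. Lemma 6 and (15) also give $\|\nabla\Lambda(U)\|_{L^2}\le C\varepsilon^2$. For $\|h\|\le\varepsilon$ it follows that
$$
\Lambda(U+h)=N\Lambda(\Phi)+\tfrac12\Lambda''(U)(h,h)+O(\varepsilon^3).\tag{21}
$$

Choose smooth cutoffs with
$$
\sum_j\varphi_j^2=1,\qquad\varphi_j=1\ \text{ for }|x-j\ell|\le\ell/3,\qquad|\varphi_j'|\le C/\ell .\tag{22}
$$
Let $\hat S_j$ be $S_j$ with $w_j=0$. Then
$$
\Lambda''(U)(h,h)=\sum_j\Lambda''(\hat S_j)(\varphi_jh,\varphi_jh)+O(\ell^{-1})\|h\|^2 .
$$
If $h$ satisfies (6), each $\varphi_jh$ is $\omega$-orthogonal to the tangent space at $\hat S_j$ up to $o(1)\|h\|$. Lemma 6 then gives $\Lambda''(U)(h,h)\ge C^{-1}\|h\|^2$.

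Since $\Lambda$ is conserved, (21) implies
$$
\|h(t)\|^2\le C(\|h(0)\|^2+\varepsilon^3)
$$
as long as $z\in\mathcal K$ and $\|h\|\le\varepsilon$. Initially $\|h(0)\|\le Cd\varepsilon$ and $\operatorname{dev}(0)\le Cd$. For small $d_0$ and $\varepsilon$, this bound and (18) strictly improve both conditions. They therefore persist up to $t_\varepsilon$, and the stated estimates follow. ∎

## V. The generalised chain for a train of gap solitons

For $\rho>0$ no such functional is available. I first construct an approximate solution with residual $e^{-b/\varepsilon}$. I then show that the linearised equation can be solved with a loss $e^{\eta t}$ for arbitrarily small $\eta>0$, even when the soliton is unstable. Over a time of order $1/\varepsilon$, the smallness of the residual outweighs this loss.

### An exponentially accurate family of trains

The construction adapts the iteration of Neishtadt and MacKay for analytic slow manifolds [19].

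**Lemma 7.** *There are $b_0>0$ and smooth maps $Z:\mathcal K\to H^2$ and $F:\mathcal K\to\mathbb R^{4N}$ such that $\omega(\partial_zU,Z)=0$, $\|Z\|+|F-F_0|\le C\varepsilon^2$, and*
$$
\|X(U+Z)-\partial_z(U+Z)F\|\le e^{-b_0/\varepsilon}.
$$

*Proof.* Consider the operator $H^1\times\mathbb R^{4N}\to L^2\times\mathbb R^{4N}$ given by
$$
\mathcal B(z)(h,g)=\big(X'(U)h-\partial_zU\,g,\ \omega(\partial_zU,h)\big).
$$
It is Fredholm of index zero.

For one soliton with $w=0$ it is injective. Indeed, if $h$ is $\omega$-orthogonal to $\mathcal T$, so is $Lh$, by (9) and Lemma 4. If also $Lh\in\mathcal T$, then $Lh=0$. Hence $g=0$ and $h\in\mathcal T$, so $h=0$.

For the train, apply the one-soliton inverse to $(\varphi_jh,g_j)$, with the cutoffs (22). This gives
$$
\|\varphi_jh\|+|g_j|\le C\|\mathcal B(z)(h,g)\|_{L^2\times\mathbb R^{4N}}+C\ell^{-1}(\|h\|+|g|).
$$
Summing over $j$ shows that $\mathcal B(z)^{-1}$ exists and is uniformly bounded on $\mathcal K$. Solving the equation for $h_x$ shows that it is also uniformly bounded from $H^1\times\mathbb R^{4N}$ to $H^2\times\mathbb R^{4N}$.

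Now regard the fields as $\mathbb R^4$-valued and complexify them. For a parameter increment $g$ put $|g|_\varepsilon=\max(|g_r|,|g_w|/\varepsilon)$. Let $\mathcal K_\sigma$ be the complex $\sigma$-neighbourhood of $\mathcal K$ in this norm.

For a small $\sigma$ independent of $\varepsilon$, formula (2) shows that $U$ is holomorphic on $\mathcal K_\sigma$, with the same bounds by the $e_j$. The map $X$ is polynomial, so (16) remains true. After decreasing $\sigma$, a Neumann series shows that $\mathcal B^{-1}$ is holomorphic and uniformly bounded on $\mathcal K_\sigma$.

Starting from $Z_0=0$ and $F_0$, define
$$
E_n=X(U+Z_n)-\partial_z(U+Z_n)F_n,\qquad (h_n,g_n)=-\mathcal B^{-1}(E_n,0),
$$
and set $Z_{n+1}=Z_n+h_n$, $F_{n+1}=F_n+g_n$. Then
$$
E_{n+1}=\big[X(U+Z_{n+1})-X(U+Z_n)-X'(U)h_n\big]-\partial_zZ_n\,g_n-\partial_zh_n\,F_{n+1}.\tag{23}
$$
Let $\delta_n$ be the supremum of $\|E_n\|$ on $\mathcal K_{\sigma-nM\varepsilon}$, where $M$ will be chosen below. By (16), $\delta_0\le C\varepsilon^2$.

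Suppose $\delta_l\le2^{-l}\delta_0$ for $l\le n$. On $\mathcal K_{\sigma-nM\varepsilon}$, with constants independent of $n$ and $M$,
$$
\|h_n\|_{H^2}+|g_n|\le C\delta_n,\qquad\|Z_n\|\le C\varepsilon^2,\qquad|g_n|_\varepsilon\le C\delta_n/\varepsilon,\qquad|F_{n+1}|_\varepsilon\le C\varepsilon .
$$
Apply Cauchy's estimate with radius $M\varepsilon$ to the last two terms of (23):
$$
\delta_{n+1}\le C\varepsilon^2\delta_n+\frac{C\varepsilon^2}{M\varepsilon}\,\frac{\delta_n}{\varepsilon}+\frac{C\delta_n}{M\varepsilon}\,\varepsilon\le C(\varepsilon^2+M^{-1})\delta_n .
$$
For a large fixed $M$ this is at most $\delta_n/2$. Stop at $n=\lfloor\sigma/(2M\varepsilon)\rfloor$. All iterates are real for real $z$, and the last one has the required properties. ∎

### Correction to an exact solution

**Lemma 8.** *For each $\eta>0$, the spectrum of $L$ on $L^2$ in $\operatorname{Re}\lambda\ge\eta$ consists of finitely many eigenvalues. The resolvent is uniformly bounded in this half-plane outside any neighbourhood of them.*

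*Proof.* Complexify as above, and split $L$ into its $u$ and $v$ blocks:
$$
L=\operatorname{diag}(L_1,L_2)+V,\qquad L_i=-D_i\partial_x+M_i(x),
$$
where $D_1,D_2$ are the entries of $D$. The matrix $V$ is off-diagonal, and $V,V_x$ are bounded. Each $M_i$ is a constant skew matrix plus an integrable one.

Since $D_i\ne0$, integration along characteristics shows that $e^{tL_i}$ is bounded uniformly in $t$. So $\mathcal R_i=(\lambda-L_i)^{-1}$ has norm at most $C/\eta$ in the half-plane. As $D_2-D_1=-2$,
$$
D_2(\lambda-L_1)V_{12}-D_1V_{12}(\lambda-L_2)=-2\lambda V_{12}+D_1D_2\partial_xV_{12}-D_2M_1V_{12}+D_1V_{12}M_2 .
$$
Multiply by $\mathcal R_1$ on the left and by $\mathcal R_2$ on the right. This gives $\mathcal R_1V_{12}\mathcal R_2=O(|\lambda|^{-1})$, and likewise with the indices exchanged.

With $\mathcal R=\operatorname{diag}(\mathcal R_1,\mathcal R_2)$, it follows that $(\mathcal RV)^2=O(|\lambda|^{-1})$. Hence
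$$
(\lambda-L)^{-1}=[1-(\mathcal RV)^2]^{-1}(1+\mathcal RV)\mathcal R
$$
is bounded for large $|\lambda|$ in the half-plane. Finally, $L$ is a relatively compact perturbation of the skew-adjoint operator $i\mathcal A$. The analytic Fredholm theorem in $\operatorname{Re}\lambda>0$ completes the proof. ∎

**Lemma 9.** *Fix $b>0$. On $[0,t_\varepsilon]$, let $z(t)\in\mathcal K$ satisfy $|\dot z|\le C\varepsilon$. Let $\Psi$ be continuous in $H^1$, with*
$$
\|\Psi-U(z)\|\le\varepsilon,\qquad\Psi_t=X(\Psi)-E,\qquad\|E\|\le Ce^{-b/\varepsilon}.
$$
*Then there is an exact solution with $\|\psi-\Psi\|\le e^{-b/(2\varepsilon)}$ on $[0,t_\varepsilon]$. If $L$ has no eigenvalue with positive real part, one can take $\psi(0)=\Psi(0)$.*

*Proof.* By Lemma 8, choose $0<\eta<bs/(4T)$ such that the resolvent of $L$ is bounded on the line $\operatorname{Re}\lambda=\eta$. Fourier transformation in $t$ shows that $\partial_t+\eta-L$ has a bounded inverse on $L^2(\mathbb R^2)$. Its domain consists of those $g\in L^2$ with $(\partial_t+D\partial_x)g\in L^2$. The same bound holds when $\Phi$ is translated or rotated in phase.

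Extend $z(t)$ to all $t$ by its end values, and put
$$
\mathcal P=\partial_t+\eta-X'(U(z(t))).
$$
Take a smooth partition $\sum_\iota\phi_\iota(t,x)^2=1$, with supports in squares of side $M$, bounded overlap and $|\nabla\phi_\iota|\le C/M$. For fixed $M$, on each square $U(z(t))$ is within $O(\varepsilon)$ of one fixed translate and rotation of $\Phi$. Let $\mathcal P_\iota$ be the corresponding one-soliton operator, and let $\mathcal G=\sum_\iota\phi_\iota\mathcal P_\iota^{-1}\phi_\iota$. Then
$$
\mathcal P\mathcal G=1+\sum_\iota\big([\mathcal P,\phi_\iota]+\phi_\iota(\mathcal P-\mathcal P_\iota)\big)\mathcal P_\iota^{-1}\phi_\iota .
$$
The factors in parentheses are multiplication operators supported in the squares. By bounded overlap, the sum has norm at most $C_\eta(M^{-1}+C_M\varepsilon)$. The same bound holds for $\mathcal G\mathcal P-1$. Choosing first $M$ large and then $\varepsilon$ small, we see that $\mathcal P$ is invertible on $L^2(\mathbb R^2)$, uniformly in $\varepsilon$.

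The coefficients of $\mathcal P$ are uniformly Lipschitz in $x$. Taking difference quotients shows that $\mathcal P^{-1}$ is also uniformly bounded on $L^2_tH^1_x$. Moreover,
$$
\sup_t\|g\|^2\le2\|g\|_{L^2H^1}\|(\partial_t+D\partial_x)g\|_{L^2H^1}.
$$
So $\mathcal P^{-1}$ maps $L^2H^1$ into $\mathcal Y=L^2H^1\cap C_bH^1$ with a uniform bound.

Seek $\psi=\Psi+e^{\eta t}g$. It suffices to solve
$$
g=\mathcal P^{-1}\Big\{\mathbf 1_{[0,t_\varepsilon]}e^{-\eta t}\big[E+X(\Psi+e^{\eta t}g)-X(\Psi)-X'(U)e^{\eta t}g\big]\Big\}.
$$
Work in the ball $\|g\|_{\mathcal Y}\le e^{-\eta t_\varepsilon-b/(2\varepsilon)}$. There $\|\Psi+e^{\eta t}g-U\|\le2\varepsilon$ on $[0,t_\varepsilon]$, so the right side has Lipschitz constant $O(\varepsilon)$. At $g=0$ its norm is at most $Ct_\varepsilon^{1/2}e^{-b/\varepsilon}$. This is less than half the radius, because $\eta t_\varepsilon<b/(4\varepsilon)$. The contraction principle gives the solution.

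Suppose $L$ has no eigenvalue with positive real part. Then its resolvent is bounded and analytic in $\operatorname{Re}\lambda\ge\eta$. By the Paley–Wiener theorem, each $\mathcal P_\iota^{-1}$ preserves the functions supported in $t\ge0$. So do $\mathcal G$ and the Neumann series for $\mathcal P^{-1}$. Since $g$ is continuous in time, $g(0)=0$. ∎

*Proof of Theorem 2, parts 2 and 3.* Solve $\dot z=F(z)$ with $z(0)=z^\circ(0)$, and put $\Psi=U(z)+Z(z)$. By Lemma 7, Lemma 5 applies to $\Psi$ with $h=Z$. Estimate (18) shows that $z$ stays in $\mathcal K$ up to $t_\varepsilon$, with $\operatorname{dev}\le C\varepsilon\ell$.

Lemma 9 gives an exact solution $\psi_\varepsilon$ exponentially close to $\Psi$. Its parameters and remainder in (6) are exponentially close to $z$ and $Z$. This proves part 2.

For part 3, apply Lemma 9 to
$$
\Psi=\psi_\varepsilon+e^{-tD\partial_x}\big(\psi(0)-\psi_\varepsilon(0)\big),
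$$
whose residual is $O(e^{-b/\varepsilon})$ in $H^1$. The resulting solution has initial value $\psi(0)$, so it equals $\psi$ by uniqueness. It is exponentially close to $\psi_\varepsilon$, and (7) follows. ∎

## VI. Comments

The coefficients of (4) come from the Jacobian (12) of charge and momentum. Self-phase modulation changes the inertia of a soliton by a factor of order one, however small the overlap is. Treating this change as a first-order perturbation replaces $(1-\nu)^{-1}$ by $1+\nu$, which accounts for the discrepancy with Ref. [1] for trains at rest. For $\rho=1/2$, the factor $1-\nu$ agrees with the effective mass of Mak, Malomed and Chu [16]. For $N=2$ and $y=0$, the chain has the form that Zhu and Yang [6] derived for generalised NLS equations.

Theorem 1 proves the conjectured universality of the CTC [4] in the case of the MTM. Theorem 2 and condition (8) show that the CTC also arises in the gap system for every $\rho>0$. At that speed, its free, bound and mixed regimes are realised by exact solutions of (1) on any finite interval of slow time on which the chain solution is regular.

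The results have three limitations. They concern fixed intervals of $\tau$, and they exclude the amplitude, if any, at which $\Delta=0$. Also, for $\rho>0$ the open set of initial data in part 3 of Theorem 2 is exponentially thin, and its spectral hypothesis is not verified here. In particular, I do not prove that the plain superposition $U(z^\circ(0))$ of gap solitons remains a train up to $t_\varepsilon$. Radiation carries energy of both signs and might be amplified by repeated reflection between the solitons, even if each soliton is stable by itself. Whether this occurs is left open.
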